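\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The volume of the toroidal center in the model of Causal Dynamical Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toroidal center of a four-dimensional causal triangulation consists of the simplices on non-contractible loops of nearly minimal length. Simulations have suggested that its volume is proportional to the four-volume $N$. We prove, for all couplings and any bounded excess length, that the mean volume of its locally regular part is at most a constant times the mean length of the shortest loops. Under canonical scaling this is $N^{1/4}$. Regular means slow volume growth and short loops in the time direction. In a phase with these properties, the outgrowths contain all but a vanishing fraction of the four-volume.
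\end{abstract}

\maketitle

\section{Introduction}

Causal Dynamical Triangulations (CDT) define the gravitational path integral as a sum over piecewise flat spacetimes with a time foliation.\footnote{See \cite{ajl} for the construction and \cite{review1,review2} for reviews.} In four dimensions, nearly everything known about a typical term of this sum comes from Monte Carlo simulations. When spacetime is a torus, its shape can be probed with non-contractible loops, which have also been studied in two-dimensional gravity \cite{guitter,baby}.

Ambj{\o}rn, Drogosz, G\"orlich and Jurkiewicz \cite{adgj} assigned to every four-simplex a \textit{height}, the length of the shortest loop through it that winds in a given direction. They interpreted the simplices of minimal or nearly minimal height as a \textit{toroidal center} and the others as \textit{outgrowths}. In a configuration of $N=370724$ simplices the outgrowths held most of the volume. Only 20 simplices lay on the shortest loops in the $x$ direction, whose length was 18. Since the heights scaled as $N^{1/4}$, these authors considered it likely that the volume of the center is proportional to $N$, so that it could serve as a semi-classical background (see also \cite{thesis}).

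Later simulations used harmonic coordinates and revealed a pattern of voids and filaments \cite{voids,scalar}. To our knowledge the growth of the center with $N$ has not been determined. Rigorous work has addressed the number of configurations \cite{dj} rather than their typical shape.

Here we bound the volume of the center analytically, in the full simplicial ensemble and at arbitrary couplings. No threshold between center and outgrowths is fixed in \cite{adgj}, so we allow the height to exceed its minimum by $k$. For each fixed $k$, the locally regular part of the center has mean volume $O(\langle L\rangle)$, where $L$ is the length scale of the shortest loops. With the measured scaling of $L$, the volume exponent is at most $1/4$ instead of the proposed value $1$. A second bound allows $k$ to grow as $\log N$.

The idea is simple. Suppose that the neighborhood of a simplex in the center can be rebuilt so that its loop becomes shorter than the previous minimum. All shortest loops of the new configuration in that direction must then visit the rebuilt spot. The operation can thus be performed anywhere in the center, but undone only along a few loops.

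This way of counting comes from first-passage percolation. It is the resampling method of van den Berg and Kesten \cite{bk}, with which Nakajima \cite{nakajima} bounded the mean size of the union of optimal paths on $\mathbb Z^d$ by a multiple of the distance. There a path is shortened by lowering a weight. In CDT there are no weights to lower, new vertices must lie on the time slices, and the result must be a simplicial manifold. Our main task is to construct a shortcut under these constraints.

Sec.~\ref{model} specifies the ensemble and Sec.~\ref{heights} states the results. Secs.~\ref{moves} and \ref{shortcuts} build the shortcut, and Sec.~\ref{loops} applies it to a loop. The counting is done in Sec.~\ref{counting}, and Sec.~\ref{conclusion} discusses the scope of the result.

\section{The model}\label{model}

The number of time slices $T\ge4$ is fixed; in \cite{adgj} it was four. A configuration $\cT$ is a combinatorial manifold with the topology of the four-torus, whose vertices carry times $t\in\mathbb Z_T$. Every face is determined by its vertices, and every four-simplex has vertices at exactly two consecutive times. The vertices at time $t$ span a three-torus, the slice $\Sigma_t$. Those at times $t$ and $t+1$ span a slab, which is a three-torus times an interval. From now on ``simplex'' means four-simplex, and all homeomorphisms are piecewise linear (PL).

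The action is
\begin{equation}
S=-(K_0+6\Delta)N_0+K_4N+\Delta N^{\{4,1\}},
\end{equation}
where $N_0$ is the number of vertices and $N=N^{\{4,1\}}+N^{\{3,2\}}$ the number of simplices. Averages $\langle\cdot\rangle$ are taken with
\begin{equation}\label{measure}
\mathcal P(\cT)\propto\frac{e^{-S(\cT)-U(\cT)}}{|\mathrm{Aut}\,\cT|}.
\end{equation}
The volume-fixing term $U$ is any Lipschitz function of $N^{\{4,1\}}$ and $N^{\{3,2\}}$, for example $0$ or $\epsilon|N-\bar N|$. Let $g$ bound $|K_0|$, $|\Delta|$, $|K_4|$ and the Lipschitz constant of $U$. None of our constants depends on $\bar N$.

As usual, (\ref{measure}) is taken to be normalizable. This presupposes an exponential bound on the number of triangulations, which remains unproved \cite{dj,dp}. A fixed-volume form of the result, Eq.~(\ref{fixed}), holds without it.

\section{Heights and the toroidal center}\label{heights}

Two simplices are neighbors if they share a tetrahedron. Dual paths, dual distances and connected sets of simplices refer to this relation. As in \cite{adgj}, a \textit{loop} $\gamma$ is a closed dual path, and its length $|\gamma|$ is the number of steps.

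A \textit{direction} is a nonzero homomorphism $\xi:H_1(\cT)\to\mathbb Z$, that is, an integer combination of the four winding numbers. We define
\begin{align}
h_\xi(\sigma)&=\min\{|\gamma|:\ \sigma\in\gamma,\ \xi(\gamma)\ne0\},\\
L_\xi&=\min_\sigma h_\xi(\sigma),\qquad L=\max_\xi L_\xi .
\end{align}
Thus $h_\xi$ is the height of Sec.~VIII of \cite{adgj}, where the transverse winding numbers are free, except that we accept any nonzero winding. The length $L$ is at most the largest of the four minimal heights in any coordinate frame. The center is
\begin{equation}
\cC_k(\lambda)=\bigcup_{\xi:\ L_\xi\ge\lambda}\{\sigma:\ h_\xi(\sigma)\le L_\xi+k\}.
\end{equation}
It involves no choice of elementary cell. The threshold $\lambda$ discards directions in which the torus stays microscopic, as the time direction may at fixed $T$.

Four loops suffice to represent all directions. Choose $\gamma_1,\dots,\gamma_4$ with linearly independent homology classes and least total length.

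\begin{lemma}\label{basis}
For every $\xi$, some $\gamma_i$ satisfies $\xi(\gamma_i)\neq0$ and $|\gamma_i|=L_\xi$. Moreover, $|\gamma_i|\le L$ for all $i$.
\end{lemma}

\pf Let $\gamma$ attain $L_\xi$, and write its class as $\sum a_i\gamma_i$ with rational $a_i$. For some $i$ we have $a_i\xi(\gamma_i)\ne0$. Exchanging $\gamma_i$ for $\gamma$ preserves independence, so $|\gamma_i|\le|\gamma|$. For the last claim, take a $\xi$ that vanishes on the other three loops. \epf

We now say what is meant by locally regular. Let $B_n(\sigma)$ be the set of simplices having a vertex within $n$ edges of a vertex of $\sigma$. It is connected. A \textit{time circle} is a closed edge path that winds once in time. For an integer $r$ put
\begin{equation}
R=r^2,\qquad M=\lfloor e^{\delta r}\rfloor,
\end{equation}
where $\delta>0$ depends only on $T$ and is fixed in (\ref{delta}). We call $\sigma$ \textit{tame} at scale $r$ if
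\begin{itemize}
\item[(i)] $|B_R(\sigma)|\le M$;
\item[(ii)] every vertex within $R$ edges of $\sigma$ lies on a time circle of length at most $r$.
\end{itemize}
Any region with polynomial volume growth and bounded time circumference is tame at large $r$. We call $\sigma$ \textit{$D$-regular} if, on every self-avoiding dual path of $D$ simplices starting at $\sigma$, at least half of the simplices are tame.

\begin{theorem}\label{main}
There is $r_0=r_0(T)$ such that for every $r\ge r_0$ the following bounds hold with a constant $C=C(r,T,g)$.

\textup{(a)} For $0\le k\le r$,
\begin{equation}\label{bounda}
\big\langle\#\{\sigma\in\cC_k(6M)\ \text{tame}\}\big\rangle\le C\langle L\rangle .
\end{equation}

\textup{(b)} For every $k\ge0$, with $D=16M(k+1)$,
\begin{equation}\label{boundb}
\big\langle\#\{\sigma\in\cC_k(2D)\ D\text{-regular}\}\big\rangle\le C^{k+1}\langle L\rangle .
\end{equation}
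\end{theorem}

The theorem makes no assumption about the phase. If $\langle L\rangle=O(\langle N\rangle^{1/4})$, then (\ref{bounda}) is $O(\langle N\rangle^{1/4})$, and (\ref{boundb}) is $O(\langle N\rangle^{1/4+\varepsilon})$ for all $k\le\varepsilon\log_C\langle N\rangle$.

The order $L$ is the least possible for the center as a whole. A shortest loop in a given direction is self-avoiding, so $|\cC_0(\lambda)|\ge L$ whenever $L\ge\lambda$. Note also that the bounds are statistical. In a large periodic lattice every simplex is tame and a finite fraction of them lie in $\cC_0$.

For the next statement, the average of $F$ over simplices means $\langle\sum_\sigma F(\sigma)\rangle/\langle N\rangle$.

\begin{corollary}\label{cor}
Consider a sequence of ensembles with fixed $T$ and $g$ and with $\langle L\rangle/\langle N\rangle\to0$. Suppose that the following hold uniformly along the sequence. The average of $|B_n|$ is $O(n^d)$ for some $d$. The fraction $p(r)$ of simplices with a vertex on no time circle of length at most $r$ decays faster than every power of $r$. Then, for every fixed $k$ and any thresholds $\lambda\to\infty$,
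\begin{equation}
\langle|\cC_k(\lambda)|\rangle/\langle N\rangle\to0 .
\end{equation}
\end{corollary}

\pf By (\ref{bounda}) it suffices to show that the fraction of non-tame simplices tends to zero uniformly as $r\to\infty$. Put $m=r^{2d+1}$. By Markov's inequality, the fraction with $|B_{2R+1}|>m$ is $O(1/r)$. Every other $\sigma$ satisfies (i) for large $r$. If it violates (ii), then $B_R(\sigma)$ contains a simplex $\rho$ counted in $p(r)$, and $\sigma\in B_R(\rho)\subset B_{2R+1}(\sigma)$. Each $\rho$ therefore accounts for at most $m$ such $\sigma$. The non-tame fraction is at most $O(1/r)+m\,p(r)$. \epf

\section{Description of the moves}\label{moves}

A change of triangulation can lengthen the paths that cross it, and we need to control this effect. A \textit{refinement of cost $\kappa$} is a configuration $\cT'$ obtained by re-triangulating a union of simplices of $\cT$, together with two pieces of data.
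\begin{itemize}
\item A homeomorphism $\cT\to\cT'$ which is the identity on the untouched simplices. We use it to identify directions.
\item For each simplex $\rho$ of $\cT$, a nonempty connected set $[\rho]$ of at most $\kappa$ simplices of $\cT'$, its \textit{cluster}. If $\rho$ and $\rho'$ are neighbors, $[\rho]\cup[\rho']$ is connected.
\end{itemize}
An untouched simplex is its own cluster, and all other clusters consist of new simplices. Clusters may overlap and need not cover $\cT'$. Refinements can be composed, and their costs multiply. A set of simplices \textit{crosses} a slice if it contains both simplices on some tetrahedron of that slice.

The basic move, which we call a \textit{lift}, brings a slice next to a given simplex.

\begin{lemma}\label{lift}
Let $\Sigma$ be one of the two slices containing vertices of $\sigma$. There is a refinement, of cost bounded by an absolute constant, after which $[\sigma]$ crosses $\Sigma$.
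\end{lemma}

\pf In the slab of $\sigma$, call the vertices in $\Sigma$ blue and the others red. Joins of faces are written as products.

\textit{The chain.} Suppose that the blue face $\beta$ of $\sigma$ has fewer than four vertices. The simplices of the slab containing $\beta$ form a connected set, and some of them have a larger blue face. Follow a shortest dual path in this set to one of those, and repeat until the blue face is a tetrahedron $\tau$.

In reverse order this gives distinct simplices $\sigma_0=\tau x_0,\sigma_1,\dots,\sigma_m=\sigma$. The vertex $x_i$ of $\sigma_i$ that is not in $\sigma_{i-1}$ is red, and only $\sigma_0$ has four blue vertices. Let $\sigma_{-1}=\tau f$ be the simplex on the other side of $\tau$. We change only $\sigma_{-1},\dots,\sigma_m$.

\textit{Preparation.} Suppose that $\sigma_2$ exists and contains a blue triangle $\theta$, and let $\sigma_j$ be the last simplex containing $\theta$. The union of $\sigma_{-1},\dots,\sigma_{j-1}$ is the join of $\theta$ with an arc in its link, hence an embedded ball. Replace it by the cone over its boundary from a new blue vertex $w$. In $\Sigma$ this subdivides $\tau$ at $w$. The cluster of each removed simplex consists of the cones over its tetrahedra in that boundary.

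The new simplex $\theta wx_{j-1}$ is a neighbor of $\sigma_j$, and we restart the chain from it. We may therefore assume that no $\sigma_i$ with $i\ge2$ contains a blue triangle.

\textit{The collar.} Glue copies of $\sigma_0,\dots,\sigma_m$ along the tetrahedra shared by consecutive ones only. The result is a ball $Q$ whose interior embeds in $\cT$. Its vertices are those of $\tau$ and $x_0,\dots,x_m$. The $x_i$ are distinct in $Q$, although some may coincide in $\cT$.

Start with $Q$ as the inner ball. For $i=m,m-1,\dots,0$, replace the star of $x_i$ in the inner ball by the cone over the boundary of that star from a new blue vertex $\hat x_i$. Set aside the new simplices that contain $x_i$; they belong to the collar. What remains is the next inner ball, a copy of the previous one with $x_i$ renamed $\hat x_i$.

The final inner ball $\hat Q$ is entirely blue. Each boundary tetrahedron $F\ne\tau$ of $Q$ is joined to its copy $\hat F$ by a dual path of at most four collar simplices. Along this path the red vertices of $F$ are exchanged for hatted ones, in order of decreasing index. These are all the collar simplices, and each has vertices of both colors.

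Let $O$ be the three-ball obtained from $\partial\hat Q$ by removing the interior of $\tau$. Replace the ball $\hat Q\cup\tau f$ by the cone $fO$, which has the same boundary.

\textit{The result is a configuration.} In $\Sigma$ the tetrahedron $\tau$ has been replaced by $O$. One slab has lost a ball that meets its boundary in $\tau$, and the other has gained it. All topologies are therefore unchanged.

It remains to check that the coincidences among the $x_i$ do not give two faces the same vertices, or one face a repeated vertex. Every new face has a hatted vertex; let $\hat x_i$ be the one of least index. The red vertices of the face are of the form $x_j$ with $j\le i$, equal or adjacent to $x_i$ in $Q$. All such vertices belong to $\sigma_i$, which is embedded in $\cT$. The old blue vertices of the face belong to $\tau$, which is also embedded. So the vertices of the face are distinct and determine it.

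\textit{Clusters.} For $i\ge0$, let $F$ run over the tetrahedra of $\sigma_i$ in $\partial Q$ other than $\tau$. Let $[\sigma_i]$ consist of the collar simplices over these $F$ and the simplices $f\hat F$. This set has at most 20 elements and crosses $\Sigma$. It is connected, because $f\hat F$ and $f\hat F'$ are neighbors whenever $F$ and $F'$ share a triangle in $Q$.

The tetrahedron shared by $\sigma_{i-1}$ and $\sigma_i$, for $i\geq1$, has four triangles. At least two of them lie in such an $F$ on both sides, so consecutive clusters are connected to each other. Adjacencies across the tetrahedra $F$ are preserved by the collar.

Finally put $[\sigma_{-1}]=[\sigma_0]\cup[\sigma_1]$, omitting $[\sigma_1]$ if $m=0$. By the preparation, any $F$ containing a triangle of $\tau$ belongs to $\sigma_0$ or $\sigma_1$. This cluster therefore reaches the four tetrahedra of $\sigma_{-1}$ other than $\tau$, which preserves the remaining adjacencies. \epf

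Three properties can be read off from the construction.

(P1) All changed simplices contain a fixed blue vertex $b$ of $\sigma$. All edges survive, and the new vertices are adjacent to $b$. Sending the new vertices to $b$ is a simplicial map back to $\cT$. Edge distances between old vertices are therefore unchanged.

(P2) If a set of simplices crosses a slice, so does the union of its clusters. Indeed, a tetrahedron $F\ne\tau$ of a slice survives, and the simplices on it belong to the clusters of the old ones. For $\tau$ itself, $[\sigma_{-1}]\cup[\sigma_0]$ crosses $\Sigma$.

(P3) Suppose that $\sigma$ has a red tetrahedron $F$, and put $v=\hat x_m$. Then $m\ge3$, and $Fv$ is a simplex. The simplices containing $v$ belong to $[\sigma]$ and to no other cluster. Exactly four tetrahedra of $\Sigma$ contain $v$, and all their triangles are interior to $O$. Hence, in the slab on the other side of $\Sigma$, the simplices containing $v$ and all their neighbors in that slab have four vertices in $\Sigma$.

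\section{Shortcuts}\label{shortcuts}

We now glue the past of one vertex to the future of another, distant vertex of the same slice. Lifts provide quick access to both.

\begin{lemma}\label{short}
There are integers $\kappa,c\ge1$, depending only on $T$, with the following property. Suppose that every vertex within $n+1$ edges of $\sigma$ lies on a time circle of length at most $r$, and let $\rho_1,\rho_2\in B_n(\sigma)$. Then there is a refinement of cost $\kappa$, changing only simplices of $B_{n+cr}(\sigma)$, after which $[\rho_1]$ and $[\rho_2]$ are joined by a dual path of at most $\kappa$ new simplices.

All old vertices survive, and every new face has a new vertex. The number of new simplices is bounded in terms of $T$ and $|B_{n+cr}(\sigma)|$.
\end{lemma}

\pf Here ``bounded'' and $O(\cdot)$ refer to constants depending only on $T$.

\textit{Step 1: two ports.} Apply a lift to $\rho_1$, then to a member of its cluster in the next slab, and so on. After at most $T$ lifts, $[\rho_1]$ crosses $\Sigma_1$. In the same way make $[\rho_2]$ cross $\Sigma_3$. By (P2) both crossings are now present, say at $\tau_1\subset\Sigma_1$ and $\tau_2\subset\Sigma_3$.

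Subdivide each $\tau_i$ into 15 tetrahedra, as the boundary of the four-dimensional cross-polytope with one facet removed. Subdivide the two simplices on $\tau_i$ accordingly. The tetrahedron $\tau_i^\circ$ opposite the removed facet is interior, and the other 14 form a connected set. On the side facing $\Sigma_2$, take as cluster the 14 simplices on these. On the other side take all 15. Property (P1) also holds for this move, with $b\in\tau_i$ and the new vertices within two edges of $b$.

The simplex on $\tau_1^\circ$ facing $\Sigma_2$ now belongs to no cluster. Lift it towards $\Sigma_2$, and let $v_1\in\Sigma_2$ be the vertex given by (P3). Then do the same at $\tau_2^\circ$, obtaining $v_2\in\Sigma_2$.

The second lift leaves the star of $v_1$ untouched. Indeed, in its chain the $\sigma_i$ with $i\ge1$ have fewer than four vertices in $\Sigma_2$, and $\sigma_0$ is a neighbor of $\sigma_1$. By (P3) none of these contains $v_1$, and then neither does $\sigma_{-1}$.

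We have obtained a refinement of bounded cost with these properties:
\begin{itemize}
\item no simplex of any cluster contains $v_1$ or $v_2$;
\item $\tau_i^\circ v_i$ is a neighbor of a member of $[\rho_i]$ across $\tau_i^\circ$;
\item the star of $v_i$ has bounded size, and the link of $v_i$ in $\Sigma_2$ is the boundary of a tetrahedron.
\end{itemize}
By (P1), all the changes, and $v_1$ and $v_2$, are within a bounded number of edges of the vertices of $\rho_1$ or $\rho_2$.

\textit{Step 2: an arc in $\Sigma_2$.} Join $v_1$ to $v_2$ by an edge path which, apart from bounded end segments, uses only old vertices within $n+1$ edges of $\sigma$. Follow the time along this path as an integer, starting from $2$. Whenever it has drifted by $T$ or more at one of these old vertices, insert time circles to bring it back. With a bounded number of further circles, the time ends at $2$. It stays within $O(r)$ of $2$ throughout.

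Now push the path into $\Sigma_2$, removing its extreme times one by one. This uses two facts. First, the ends of an edge of $\Sigma_t$ have a common adjacent vertex in each of $\Sigma_{t\pm1}$. Second, the vertices of $\Sigma_{t-1}$ adjacent to a given $b\in\Sigma_t$ span a connected complex, and likewise for $\Sigma_{t+1}$. The reason is that the link of $b$ in the slab is a three-ball, whose interior retracts onto this complex.

Each push moves the path by at most one edge. We end with an edge path in $\Sigma_2$ from $v_1$ to $v_2$, within $n+O(r)$ edges of the vertices of $\sigma$.

The tetrahedra of $\Sigma_2$ touching this path are connected through their triangles. Choose a shortest sequence of them leading from $v_1$ to $v_2$. Let $a$ be the arc from $v_1$ to $v_2$ through the barycenters of these tetrahedra and of the triangles between them. It meets the edges of $\Sigma_2$ only at its endpoints.

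\textit{Step 3: moving the clusters away from the arc.} Let $Y$ be the union of the tetrahedra of $\Sigma_2$ meeting $a$. Subdivide $Y$ barycentrically five times. Extend this to $\Sigma_2$ by coning each face with a subdivided boundary from its barycenter, in order of increasing dimension. Extend it to the two adjacent slabs by joins. Each simplex is cut into a bounded number of pieces.

Let $H$ be the union of the tetrahedra of the third subdivision that meet $a$. It is a regular neighborhood of $a$, hence a three-ball. It is disjoint from every face of the unsubdivided $\Sigma_2$ that misses $a$. This follows because $a$ is a subcomplex of the first subdivision, and two further subdivisions make the neighborhoods of disjoint subcomplexes disjoint.

Consider a simplex containing neither $v_1$ nor $v_2$, with a nonempty face $\beta$ in $\Sigma_2$. As its cluster take the pieces that meet the one-skeleton of $\beta$. These form a connected set, since the one-skeleton is connected. If two such simplices are neighbors, their clusters are adjacent across a piece of the common tetrahedron. By the separation just noted, no member of a cluster meets $H$.

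\textit{Step 4: regluing.} Let $E_i$ be the star of $v_i$ in the fourth subdivision of $Y$. It lies in the interior of $H$. There is an orientation-preserving simplicial isomorphism $E_1\to E_2$, since both stars come from the cone over the boundary of a tetrahedron.

We use the PL disc theorem \cite{rs}: two equally oriented PL embeddings of a three-ball in the interior of a connected oriented three-manifold are related by an ambient isotopy with compact support in that interior. Applied in $H$, it extends our isomorphism to a homeomorphism $\varphi$ of $\Sigma_2$, isotopic to the identity by an isotopy supported in the interior of $H$.

Cut the configuration along $\Sigma_2$. Subdivide the closure of $H\setminus E_1$ on the past side and the closure of $H\setminus E_2$ on the future side, so that $\varphi$ becomes simplicial on them. Extend these subdivisions by coning and joins as before. Then $\varphi$ is a simplicial isomorphism between the two sides, and we glue them with it.

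Each slab has only been subdivided, so the result is simplicial and foliated. Spreading the isotopy over a thin collar of $H$ gives the homeomorphism required of a refinement.

The last subdivision may be very fine, but it touches no cluster, since the clusters miss $H$. Nor does it touch the past half of the star of $v_1$ or the future half of the star of $v_2$. After the fifth subdivision, these meet $\Sigma_2$ only in the interiors of $E_1$ and $E_2$. The two halves now form the star of a single vertex. This star is connected, has bounded size, and contains both $\tau_1^\circ v_1$ and $\tau_2^\circ v_2$. It supplies the required path.

Every changed simplex lies in $B_{n+cr}(\sigma)$ for a suitable $c$, and all choices were made inside this set. Given its size, it has finitely many isomorphism types, including the time labels and marked simplices. Fixing one outcome for each type bounds the number of new simplices. The claims about vertices and faces hold at each step. \epf

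\section{Shortening a loop}\label{loops}

A shortcut removes the middle of a path, but may stretch its two approaches by a factor $\kappa$. Slow volume growth provides a radius at which the gain exceeds the loss. Put
\begin{equation}\label{delta}
\eta=\frac1{2\kappa},\qquad \delta=\frac{\ln(1+\eta)}{4c}.
\end{equation}
We take $r\ge r_0(T)$ large enough for the inequalities below, and in particular $M\ge r\ge4$.

\begin{lemma}\label{gain}
Let $\gamma$ be a loop with $\xi(\gamma)\ne0$, where $L_\xi\ge6M$. Suppose that $\sigma=\gamma(0)$ is tame and that $\gamma$ visits $B_R(\sigma)$ only at steps $-2M\le i\le2M$. Then there is a refinement inside $B_{R-1}(\sigma)$ and a loop $\gamma'$, differing from $\gamma$ only in this segment, such that
\begin{equation}
\xi(\gamma')=\xi(\gamma),\qquad|\gamma'|<|\gamma|-r .
\end{equation}
The set $B_{R-1}(\sigma)$ is replaced by at most $M'=M'(r,T)$ simplices.
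\end{lemma}

\pf For $n\le R$, let $p_n$ and $q_n$ be the first and last steps of the segment in $B_n(\sigma)$, and put $\ell_n=q_n-p_n$. Since $\gamma(\pm n)\in B_n(\sigma)$, we have $2n\le\ell_n\le4M$.

Consider the radii $\lceil R/2\rceil+jcr$ with $0\le j\le\lceil r/(4c)\rceil$. For large $r$ they are all below $R$. If $\ell_n$ grew by a factor greater than $1+\eta$ from each to the next, its last value would exceed $Re^{\delta r}>4M$. Hence there are $n\ge R/2$ and $n'=n+cr<R$ with
\begin{equation}
\ell_{n'}-\ell_n\le\eta\,\ell_n .
\end{equation}

Apply Lemma~\ref{short} to $\rho_1=\gamma(p_n)$ and $\rho_2=\gamma(q_n)$. The new loop follows the clusters of $\gamma(p_{n'}),\dots,\gamma(p_n)$, takes the shortcut, and follows the clusters of $\gamma(q_n),\dots,\gamma(q_{n'})$. In place of more than $\ell_n$ simplices it uses at most
\begin{equation}
\kappa(\ell_{n'}-\ell_n+2)+\kappa\le\tfrac12\ell_n+3\kappa .
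\end{equation}
The gain is at least $r^2/2-3\kappa>r$.

It remains to compare the windings. Carried back to $\cT$, the cycle $\gamma'-\gamma$ lies in the union of $B_{R-1}(\sigma)$ and the curve $\gamma[-2M-1,2M+1]$. Every simplex touching $B_{R-1}(\sigma)$ belongs to $B_R(\sigma)$. After a small perturbation off the triangles, the cycle therefore becomes a dual cycle on at most $5M+3$ distinct simplices. It is a sum of self-avoiding loops shorter than $6M\le L_\xi$, and $\xi$ vanishes on each of them. \epf

\section{Counting configurations}\label{counting}

We now prove Theorem~\ref{main}. Let $\cA(\cT)$ be the set counted in (\ref{bounda}) or (\ref{boundb}), and put $J=1$ or $J=k+1$, respectively. For $\sigma\in\cA(\cT)$, choose a direction $\xi$ that places $\sigma$ in the center. Choose a loop $\gamma$ attaining $h_\xi(\sigma)\le L_\xi+k$, with $\gamma(0)=\sigma$.

\textit{Returns of the loop.} If $0\le i<j\le|\gamma|$ and the dual distance between $\gamma(i)$ and $\gamma(j)$ is $d$, then
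\begin{equation}\label{return}
j-i\le d\qquad\text{or}\qquad i+|\gamma|-j\le k+d .
\end{equation}
Indeed, suppose that $j-i>d$. Replacing $\gamma[i,j]$ by a path of length $d$ gives a shorter loop through $\sigma$, on which $\xi$ must vanish. So $\xi$ is nonzero on the loop formed by $\gamma[i,j]$ and that path. This gives $j-i+d\ge L_\xi\ge|\gamma|-k$.

\textit{Surgery in case} (a). Every simplex of $B_R(\sigma)$ is at dual distance less than $M$ from $\sigma$. Since $k\le M$, Eq.~(\ref{return}) with $i=0$ shows that Lemma~\ref{gain} applies. It shortens $\gamma$ by more than $k$.

\textit{Surgery in case} (b). Here $|\gamma|\ge2D$. By (\ref{return}) with $d=0$, the simplices $\gamma(0),\dots,\gamma(D-1)$ are distinct. Among the steps $k+2M<i<D$, at least
\begin{equation}
D/2-(k+2M+1)\ge5M(k+1)
\end{equation}
are tame. Choose $k+1$ of them, at least $5M$ steps apart.

Let $i$ be a chosen step, and let $\gamma(j)$ be at dual distance $d<2M$ from $\gamma(i)$. The second alternative of (\ref{return}) is impossible in either order of $i$ and $j$, so $|i-j|\le d$. Thus Lemma~\ref{gain} applies at each chosen step, and the sets $B_R(\gamma(i))$ are disjoint. The sets $B_{R-1}(\gamma(i))$ then share no vertices, and the segments of $\gamma$ to be altered are disjoint. We perform all $k+1$ refinements at once, which shortens $\gamma$ by more than $k$.

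\textit{Locating the surgery.} In both cases the new configuration $\cT'$ satisfies
\begin{equation}
L_\xi(\cT')<L_\xi(\cT).
\end{equation}
A loop of $\cT'$ that avoids the $J$ replaced pieces is also a loop of $\cT$, with the same winding. So every shortest loop of $\cT'$ in the direction $\xi$ meets one of these pieces.

In $\cT$ the pieces form a connected set $P\ni\sigma$, once we add $\gamma(0),\dots,\gamma(D-1)$ in case (b). Its image $P'$ in $\cT'$ has at most $s=J(M'+16M)$ simplices. Both $P'$ and the individual new pieces are connected, because a set of simplices is connected exactly when the interior of its union is.

Let $\mathcal S(\cT')$ be the set of simplices $\rho$ such that, for some direction, all shortest loops pass within dual distance $s$ of $\rho$. This set is invariant under isomorphisms and contains $P'$. By Lemma~\ref{basis} it lies within distance $s$ of four loops of length at most $L(\cT')$. Since each simplex has five neighbors,
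\begin{equation}\label{thin}
|\mathcal S(\cT')|\le4\cdot6^{s}L(\cT').
\end{equation}

\textit{The count.} A root is a simplex with an ordering of its vertices. A rooted configuration has no nontrivial automorphisms. With $W=e^{-S-U}$ we therefore have
\begin{equation}\label{rooted}
\sum_{\cT}\frac{W(\cT)\,|\cA(\cT)|}{|\mathrm{Aut}\,\cT|}
=\frac1{120}\sum_{\cT\ \text{rooted in}\ \cA}W(\cT),
\end{equation}
and likewise for $\mathcal S$. Both sums run over isomorphism classes. For each class rooted in $\cA$, fix one surgery as above and root $\cT'$ anywhere in $P'$.

The original rooted configuration is recovered from the new one by specifying:
\begin{itemize}
\item the connected set $P'$, by a dual path of at most $2s$ steps from the root;
\item a subset of $P'$ marking one simplex in each of the $J$ pieces;
\item for each mark, the connected piece of at most $M'$ simplices around it, and the at most $M$ old simplices on the vertices of that piece;
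\item the old root in $P$.
\end{itemize}
The third item has a bounded number of possibilities per mark. The map thus has at most $C_1^J$ preimages of any class, with $C_1=C_1(r,T)$.

The numbers $N_0$, $N^{\{4,1\}}$ and $N^{\{3,2\}}$ change by at most a constant times $J$. Hence $W(\cT)\le C_2^JW(\cT')$, with $C_2=C_2(r,T,g)$. Together with (\ref{thin}) and (\ref{rooted}), this gives
\begin{equation}
\langle|\cA|\rangle\le(C_1C_2)^J\langle|\mathcal S|\rangle\le C^J\langle L\rangle ,
\end{equation}
which proves Theorem~\ref{main}. \epf

The same map can be restricted to configurations with exactly $N$ simplices. Writing $\mathcal Z_N$ for their partition function and enlarging $C$, we obtain an inequality between finite sums,
\begin{equation}\label{fixed}
\langle|\cA|\rangle_N\le C^J\sum_{|N'-N|\le CJ}\frac{\mathcal Z_{N'}}{\mathcal Z_N}\,\langle L\rangle_{N'} .
\end{equation}
So the bounds carry over to fixed volume whenever the ratios of consecutive nonzero $\mathcal Z_N$ are bounded above and below.

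\section{Conclusion}\label{conclusion}

The measurements of \cite{adgj} showed that the center is small in a typical configuration of one size. Theorem~\ref{main} bounds its growth at all couplings. For any bounded window of heights, the tame part of the center has, up to a constant factor, at most the mean volume of a single loop. Under the conditions of Corollary~\ref{cor}, the fraction of the four-volume in the outgrowths tends to one. Canonical scaling of the loop lengths therefore does not make this center a semi-classical region with a finite share of the volume. It rules that out.

The result has limits. We have not proved that typical simplices of the $C$ phase are tame, although conditions (i) and (ii) are local and can be measured. The scaling $L\sim N^{1/4}$ is an input from simulations, and our constants are far too large to constrain present lattices. Heights with all four winding numbers prescribed are covered after adding to $k$ the gap between their minimum and $L_\xi$. The data of \cite{adgj} give a gap of $18-16=2$ in the $x$ direction, but we do not control it for large $N$. Nor do we address the topology of individual outgrowths.

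Finally, a center defined by a much wider window, for instance $k\propto N^{1/4}$, may still be extensive. By (\ref{boundb}), an extensive center made of $D$-regular simplices requires, under canonical scaling, a window that grows at least as $\log N$.

\end{document}
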